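# Coxeter groups with Sierpiński carpet boundary and with Menger curve boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Coxeter groups whose boundary is the Sierpiński curve, and all those whose boundary is the Menger curve. Neither hyperbolicity of the group nor planarity of its nerve is assumed, and the answer is the same for every CAT(0) space on which the group acts geometrically. In particular, a conjecture of Świątkowski holds.

**Mathematics Subject Classification (2020).** 20F55; 20F65, 20F67.

## Introduction.

Świątkowski [S1] characterized the hyperbolic Coxeter groups with planar nerve whose boundary is the Sierpiński curve. He conjectured that hyperbolicity is superfluous, and suggested that planarity of the nerve might be necessary, up to a finite factor. We prove both statements. We first state the conjecture (Theorem 1), then the complete classification (Theorem 2), and then its counterpart for the Menger curve (Theorem 3).

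Throughout, $(W,S)$ is a Coxeter system with $S$ finite. A set $T\subset S$ is *spherical* if the special subgroup $W_T$ is finite. The nonempty spherical sets are the simplices of the *nerve* $L$, and $L^\bullet$ is $L$ with each edge $st$ labelled by the order of $st$. *Planar* means embeddable in $S^2$. By $X$ we denote **any** proper CAT(0) space on which $W$ acts geometrically, for instance the Davis complex.

A set $T$ *separates* $L$ if the full subcomplex on $S\setminus T$ is disconnected. The labelled nerve is *unseparable* if it is separated by no $T$ with $W_T$ finite or 2-ended. By [Da, Theorem 8.7.3], this is the condition of [S1]: $L$ is connected, and is not separated by a simplex, a pair of nonadjacent vertices, or a labelled suspension. A *labelled wheel* is a cone over a cycle with label 2 on all edges at the apex.

**Theorem 1** (Conjecture 1.0 of [S1], for every $X$). *Suppose $L$ is planar, and is neither a simplex nor a triangulation of $S^1$ or $S^2$. Then $\partial X$ is the Sierpiński curve if and only if $L^\bullet$ is unseparable and not a labelled wheel.*

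Call $(W,S)$ *essential* if $W$ is infinite and has no finite irreducible factor. Deleting the finite factors of an infinite Coxeter group leaves an essential one, which still acts geometrically on $X$. So the next two theorems cover all infinite Coxeter groups.

**Theorem 2.** *Let $(W,S)$ be essential. Then $\partial X$ is the Sierpiński curve if and only if $L^\bullet$ is unseparable, planar, and not a triangulation of $S^1$ or $S^2$.*

**Definition.**

1. For $T\subset S$, let $T_\infty$ be the union of the nonspherical irreducible components of $T$. Let $T^\perp$ be the set of elements of $S\setminus T$ commuting with all of $T$. We call $T$ a *virtual factor* if $(T_\infty)^\perp$ is nonspherical.
2. As in [DKS], $\operatorname{pcd}(L)$ is the largest $n$ such that $\overline H^n(L\setminus\sigma)\neq0$ for some, possibly empty, simplex $\sigma$.

Subsets of virtual factors are virtual factors, and $S$ is not one. If $W$ is infinite, all spherical sets are virtual factors. Moreover, $\dim\partial X=\operatorname{vcd}(W)-1=\operatorname{pcd}(L)$ by [Be], [GO] and [Da, Corollary 8.5.5].

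**Theorem 3.** *Let $(W,S)$ be essential. Then $\partial X$ is the Menger curve if and only if $L^\bullet$ is unseparable and not planar, $\operatorname{pcd}(L)=1$, and no virtual factor separates $L$.*

The main step towards Theorem 3 is the following result. It settles, for groups without $\mathbb Z^3$, the two problems raised in [S1, Remarks 2.2].

**Theorem 4.** *Let $W$ be irreducible and 1-ended, with no subgroup $\mathbb Z^3$. Then $\partial X$ is locally connected if and only if no virtual factor separates $L$. If this holds, and $L^\bullet$ is unseparable and not a cycle, then $\partial X$ has no local cut point.*

**Remarks.**

1. The conjecture was known for right-angled groups [S2] and for groups with isolated flats [Hau]. For hyperbolic groups, Theorems 2 and 3 are due to Danielski, Kapovich and Świątkowski [DKS], building on Bourdon and Kleiner [BK]. Nonhyperbolic examples with Menger boundary appear in [HHS], and right-angled groups with 1-dimensional nerve are treated in [DHW]. The first assertion of Theorem 4 is due to Camp and Mihalik [CM] in the right-angled case.
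2. The last condition of Theorem 3 is not needed for hyperbolic groups, but it is needed in general. Take $L=K_{3,3}$ with one label 3 and eight labels 2. This system is irreducible and satisfies the other conditions, but each side of $K_{3,3}$ is a separating virtual factor.

Section 1 contains preliminaries, and Section 2 proves Theorems 1 and 2. Section 3 establishes a uniform form of local connectedness, from which Theorems 3 and 4 are deduced in Section 4. Two computations with roots are deferred to the appendix.

## 1. Walls and limit sets.

Let $d$ be the word metric on $W$. Each reflection determines a *wall* of the Cayley graph, which divides $W$ into two convex *half-spaces*. We identify $w\in W$ with the set of walls separating it from $1$. Thus $|w|$ is the length of $w$, and $d(u,w)=|u\setminus w|+|w\setminus u|$. We write $u\le w$ for $u\subset w$, and put $\operatorname{Cone}(u)=\{w:w\ge u\}$. For $s\in S$, the set $\operatorname{Cone}(s)$ is a half-space.

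Two walls *cross* if all four intersections of their half-spaces are nonempty. Two sets of walls cross if each member of one crosses each member of the other. All crossings in Section 3 come from the following observation: *a wall in $u\setminus v$ crosses a wall in $v\setminus u$ whenever some $w\in W$ contains both.* Indeed, $1,u,v,w$ lie in the four intersections.

A coset $P=gW_T$ is convex and has a nearest point projection $\pi=\pi_P$, with $d(x,y)=d(x,\pi x)+d(\pi x,y)$ for $y\in P$. A wall *cuts* $P$ if it separates two elements of $P$. The walls separating $\pi x$ from $\pi y$ are exactly those which cut $P$ and separate $x$ from $y$.

Fix $o\in X$, and regard $w\in W$ also as the point $wo$. *Near* means within a distance bounded in terms of the action only, unless another parameter has been fixed. For $A\subset W$, let $\Lambda(A)\subset\partial X$ be its set of limit points. The *shadow* $\operatorname{Sh}(p,a)$ consists of the endpoints of those rays from $o$ which meet the closed $a$-ball about $p$. If $p_i\to\xi\in\partial X$, the sets $\operatorname{Sh}(p_i,a)$ converge to $\xi$. By [GO], there is an $a$ for which all the sets $\operatorname{Sh}(p,a)$ are nonempty.

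**1.1 Theorem** (Mihalik–Tschantz [MT2]). *For $u,w\in W$, the segment $[u,w]\subset X$ is at uniformly bounded Hausdorff distance from some geodesic of the Cayley graph joining $u$ to $w$.*

For each $w$, fix such a geodesic $1=w_0,w_1,\dots,w_{|w|}=w$. There is $\lambda\ge1$ such that
$$d(u_m,w_m)\le\lambda\,(d(u_i,w_j)+1)\qquad\text{whenever } m\le \min(i,j).\tag{1}$$
Indeed, $u_m$ is near $[o,u_i]$. By convexity of the metric, its distance to some $w_{m'}$ is therefore bounded linearly in $d(u_i,w_j)$. The same bound holds for $|m-m'|$.

**1.2 Lemma.**

1. *If $W=A\sqcup B$ and $C$ is the set of elements of $A$ adjacent to $B$, then $\Lambda(A)\cap\Lambda(B)=\Lambda(C)$.*
2. *The limit sets of the two half-spaces of a reflection $r$ meet exactly in the fixed set of $r$ in $\partial X$. Removing this set from them leaves two open sets, exchanged by $r$. They are nonempty if $(W,S)$ is essential.*

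**Proof:** (1) Suppose $a_i\in A$ and $b_i\in B$ converge to $\xi$. The segments $[o,a_i]$ and $[o,b_i]$ are 1-close at some times $t_i\to\infty$. Go from $a_i$ back to time $t_i$, across, and out to $b_i$. These paths converge to $\xi$, and edge paths following them meet $C$. The other inclusion is clear.

(2) The reflection moves the vertices adjacent to its wall a bounded distance, so by (1) it fixes the intersection. Conversely, a fixed point lies in both limit sets by symmetry.

If $r$ fixes all of $\partial X$, it has bounded displacement on the union of all rays from $o$, hence on $X$. Its conjugacy class is then finite, and so is the orbit of its root. This orbit spans the geometric representation of the irreducible factor containing $r$, so that factor is finite. ∎

Let $U_r$ denote the open set on the side not containing $1$.

**1.3 Lemma.** *If $(W,S)$ is essential and $T$ separates $L$, then $\Lambda(W_T)$ separates $\partial X$. Hence $L^\bullet$ is unseparable whenever $\partial X$ is the Sierpiński curve or the Menger curve.*

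**Proof:** Let $T$ separate $s$ from $t$. Then $W$ is an amalgam over $W_T$, and $s,t$ lie in different components of the Cayley graph minus $W_T$. These components contain $\operatorname{Cone}(s)$ and $\operatorname{Cone}(t)$. By Lemma 1.2, $\Lambda(W_T)$ separates $U_s$ from $U_t$. Neither curve is separated by a set of at most two points. ∎

Call $C\subset S$ *isolated* if $T^\perp\subset C$ for every irreducible nonspherical $T\subset C$.

**1.4 Lemma.** *There is $N$ such that the following hold for every coset $P=gW_C$ with $C$ isolated.*

1. *The projection of a half-space disjoint from $P$ has diameter at most $N$.*
2. *If $d(\pi x,\pi y)\ge2N+2$, every Cayley geodesic from $x$ to $y$ contains an element of $P$ at distance $N+1$ from $\pi x$.*

*In particular, $[o,y]$ passes near $\pi(1)$ for all $y\in P$.*

**Proof:** By Lemma A.1, a wall not cutting $P$ crosses at most $N$ walls cutting $P$. A wall which cuts $P$ and separates two elements of the given half-space crosses the wall of that half-space. This gives (1).

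For (2), take $v$ on the geodesic with $d(\pi v,\pi x)=N+1$. Then $d(\pi v,\pi y)>N$. If $v\notin P$, then $v$ lies in a half-space disjoint from $P$. Since its complement is convex, this half-space contains $x$ or $y$, contradicting (1).

The last assertion follows from (2) and Theorem 1.1. ∎

**1.5 Lemma.** *If the full subcomplex on $C$ is a cycle, then $\Lambda(W_C)$ is a circle.*

**Proof:** The group $W_C$ is a cocompact reflection group of the Euclidean or the hyperbolic plane. In the first case, apply the flat torus theorem. In the second, $W_C$ is undistorted, and quasiconvex in $X$ by Theorem 1.1. So rays from $o$ to $\Lambda(W_C)$ correspond to uniform quasigeodesic rays in $\mathbb H^2$. Taking endpoints gives a continuous bijection $\Lambda(W_C)\to\partial\mathbb H^2$. ∎

## 2. The Sierpiński curve and the proofs of Theorems 1 and 2.

In the next two lemmas $(W,S)$ is essential.

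The first proof uses the collapsing of peripheral circles, as in [KK]. It also uses the remark of [BK] that a reflection preserves every peripheral circle on which it has a fixed point. Its parity argument is familiar from the theory of pseudo-discs [BPR].

**2.1 Lemma.** *If $\partial X$ is the Sierpiński curve, then $L$ is planar.*

**Proof:** Collapse each peripheral circle of $\partial X$ to a point. By Moore's theorem the quotient is a 2-sphere $\mathbb S$, and $W$ acts on it. Recall that every finite group of homeomorphisms of $S^2$ is conjugate into $O(3)$ [Ko].

Let $r$ be a reflection. A fibre of $\partial X\to\mathbb S$ which is not $r$-invariant is connected and contains no fixed point, so it lies in $U_r$ or in $rU_r$. Hence the complement of the fixed set of $r$ in $\mathbb S$ is a disjoint union of open sets $D_r$ and $rD_r$. These are nonempty, since nonperipheral points are dense. Thus $r$ is conjugate to an orthogonal reflection, and $D_r$ is an open disc.

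We claim the following for $T\subset S$.

$(*)$ *If $\bigcap_{t\in T}D_t\neq\emptyset$, then $T$ is spherical. If $T$ is spherical, a homeomorphism of $\mathbb S$ carries the discs $D_t$, $t\in T$, to hemispheres with linearly independent normals. In particular $|T|\le3$.*

If $\xi\in\bigcap_{t\in T} U_t$, every $w$ close to $\xi$ satisfies $|tw|<|w|$ for all $t\in T$. So $T$ is spherical [Da, Lemma 4.7.2].

Now let $T$ be spherical, and make the action of $W_T$ orthogonal. Take a point of $\mathbb S$ fixed by no reflection of $W_T$, and a preimage $\xi$ of it. All $w$ close to $\xi$ have the same projection to $W_T$. Given $J\subset T$, translate $\xi$ by $W_T$ so that this projection is the longest element of $W_J$. Our point then lies in $D_t$ for $t\in J$, and in $tD_t$ for $t\in T\setminus J$. So all sign patterns occur, which forces the normals to be independent. This proves $(*)$.

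By Lemma 1.3, $L^\bullet$ is unseparable, so every vertex lies on an edge. For an edge $st$, let $Y$ be either the lune $D_s\cap D_t$ or the arc $D_s\cap\partial D_t$. By $(*)$, the sets $Y\cap D_u$ with $u\ne s,t$ are pairwise disjoint proper open subsets of $Y$. As $Y$ is connected, they do not cover it. We obtain a point $a_s\in D_s$ lying in no other disc $D_u$, $u\in S$, and a point $b_{st}\in D_s\cap D_t$ lying in no third disc.

Draw the edge $st$ from $a_s$ to $b_{st}$ inside $D_s$, and then on to $a_t$ inside $D_t$, in general position. Let $e\subset D_s$ and $f\subset D_u$ be halves of two disjoint edges of $L$. The ends of $e$ lie in $D_s\setminus D_u$, which is path connected by $(*)$. So $e$ is homotopic in $D_s$, rel ends, to a path missing $f$. This homotopy avoids the ends of $f$. Therefore $e$ and $f$ cross an even number of times.

By the Hanani–Tutte theorem [Tu], a graph drawn so that disjoint edges cross evenly is planar. So the 1-skeleton of $L$ embeds in $S^2$. No 2-simplex separates $L$, so the boundary of each 2-simplex bounds a face of this embedding. Since $\dim L\le2$, the embedding extends to $L$. ∎

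For the converse we cone off the holes of $L$, as in [S2]. We recognize the ambient sphere by the homology manifold method of [Be].

**2.2 Lemma.** *If $L^\bullet$ is unseparable, planar, and not a triangulation of $S^1$ or $S^2$, then $\partial X$ is the Sierpiński curve.*

**Proof:** Embed $L$ in $S^2$. Its 1-skeleton has at least four vertices and is 3-connected. Hence the faces of this graph are bounded by induced cycles, and two such cycles meet in at most a vertex or an edge. Call a face a *hole* if it is not a 2-simplex of $L$. Holes exist, and their boundary cycles are full subcomplexes of $L$.

*Step 1: the vertex set $C$ of a hole is isolated.* Suppose $T\subset C$ is nonspherical and $v\in T^\perp\setminus C$.

If $|C|\ge4$, then $T$ contains nonadjacent vertices $s,t$. The path $svt$ and an arc across the hole form a Jordan curve separating the two arcs of $C\setminus\{s,t\}$. So $\{s,v,t\}$ separates $L$, although it generates a 2-ended group.

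If $|C|=3$, then $T=C$. The cone $v*C$ lies in $L$ and fills the complement of the hole. So $L=v*C$, and $v$ generates a finite factor. Both cases are impossible.

*Step 2: peripheral circles.* Call the cosets $gW_C$, with $C$ as in Step 1, *peripheral*. Their limit sets are circles by Lemma 1.5.

For distinct peripheral cosets $P,P'$, the set $\pi_P(P')$ is bounded. Indeed, if they meet, this set is a coset of a finite group $W_{C\cap C'}$. If they do not, a wall separating a closest pair of their elements cuts neither of them, and Lemma 1.4(1) applies. It follows that any two bounded neighbourhoods of $P$ and $P'$ have bounded intersection. Both cosets are quasiconvex in $X$, so $\Lambda(P)\cap\Lambda(P')=\emptyset$.

All segments from $o$ to $P$ pass near $\pi_P(1)$, and only finitely many peripheral cosets meet a given ball. Consequently, every sequence of distinct peripheral cosets has a subsequence converging, as sets, to a single point of $\partial X$.

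*Step 3: the sphere.* Cone off each hole with a new vertex, labelling the new edges by 2. The resulting triangulation of $S^2$ is the nerve of a Coxeter group containing $W$, whose Davis complex is a 3-manifold. The chambers indexed by $W$ form a convex submanifold $M$ with boundary, on which $W$ acts geometrically.

The manifold boundary $\operatorname{bd}M$ consists of the mirrors of the new generators, no two of which are adjacent. So it has one component $\Pi_P$ for each peripheral coset $P$, at uniformly bounded Hausdorff distance from $P$.

By boundary swapping [GM, Theorem 7.1 and Corollary 7.3], $\overline M=M\cup\partial X$ is a compact AR in which $\partial X$ is a $\mathcal Z$-set. Sequences in $W$ have the same limits in $\overline M$ as in $X\cup\partial X$. The space $\overline M$ is finite dimensional, and its local homology vanishes exactly on $\mathbb B=\operatorname{bd}M\cup\partial X$. So it is a homology 3-manifold with boundary $\mathbb B$.

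The boundary of a metrizable homology $n$-manifold is a homology $(n-1)$-manifold without boundary [Mi]. Compact metrizable homology 2-manifolds are surfaces [Br, V.16.32]. In reduced Čech cohomology,
$$\overline H^k(\mathbb B)\cong H_c^{k+1}(\operatorname{int}M)\cong H_{2-k}(\operatorname{int}M).$$
Therefore $\mathbb B\cong S^2$.

Each $\Pi_P$ is a connected open subset of $\mathbb B$ with frontier $\Lambda(P)$, hence a Jordan domain. By Step 2, these domains have disjoint closures and their diameters tend to $0$. Their union is dense, since it contains a $W$-orbit. By Whyburn's theorem [Wh], the complement of such a family is the Sierpiński curve. This complement is $\partial X$. ∎

**Proof of Theorem 2:** If $L$ is a cycle, $\partial X$ is a circle. If $L\cong S^2$, then $\dim\partial X=2$. The rest is Lemmas 1.3, 2.1 and 2.2. ∎

**Proof of Theorem 1:** For essential systems this is contained in Theorem 2, since a labelled wheel is not essential. Otherwise $L=\sigma*L'$, where $\sigma\neq\emptyset$ is the nerve of the finite factor and $L'$ is the nerve of the essential one. As $L$ is planar, $L'$ is a cycle or a disjoint union of paths.

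In the first case $L^\bullet$ is a labelled wheel. In the second, spherical sets separate both $L'$ and $L$. In neither case is $\partial X$ the Sierpiński curve, by Theorem 2. ∎

## 3. Connecting points inside shadows.

In this section *$W$ is infinite and contains no $\mathbb Z^3$, and no virtual factor separates $L$.*

**3.1 Proposition.** *For every $a$ there is $b$ such that, for each $p\in W$, any two points of $\operatorname{Sh}(p,a)$ lie in a connected subset of $\operatorname{Sh}(p,b)$.*

We push edge paths to infinity, steering them so that they stay in the shadow. Without 3-flats there are only two directions in which a path can drift, and either can be blocked by avoiding a virtual factor. This idea comes from [CM].

A *polygon* is the cycle in the Cayley graph spanned by a coset of a finite subgroup $W_{\{s,t\}}$. Let $x$ be a vertex of a subgraph $\mathcal G$. Its *ascending link* has a vertex for each edge of $\mathcal G$ going up from $x$. Two such edges are adjacent in the link if they lie on a polygon contained in $\mathcal G$.

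**3.2 Lemma.** *If $\mathcal G$ is connected, and all its ascending links are nonempty and connected, then $\Lambda(\mathcal G)$ is nonempty and connected. This applies to every $\operatorname{Cone}(u)$.*

**Proof:** Join two vertices of length $\ge m$ by a path in $\mathcal G$. If a lowest vertex $x$ of the path has length $<m$, bypass it along the polygons given by a path in its ascending link. Only vertices longer than $x$ are added, so after finitely many steps all vertices have length $\ge m$. Thus the part of $\mathcal G$ of length $\ge m$ is connected, and $\Lambda(\mathcal G)$ is a nested intersection of continua.

In a cone, each ascending link is the 1-skeleton of $L$ with a spherical set removed. ∎

For $w\ge p$ put
$$\theta_p(w)=|p\setminus w_{|p|}|=\tfrac12\,d(p,w_{|p|}).$$
A bound on $\theta_p(w)$ is equivalent to a bound on the distance from $p$ to $[o,w]$. An *$a$-ray at $p$* is an ascending edge ray from $p$ on which $\theta_p\le a$.

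**3.3 Lemma.** *There is $a_0$ such that every $p$ has an $a_0$-ray. For every $a$ there is $b$ such that, for each $p$, the limit sets of all $a$-rays at $p$ lie in one connected subset of $\operatorname{Sh}(p,b)$.*

**Proof of Proposition 3.1, given Lemma 3.3:** By Theorem 1.1 and a limit argument, the rays to the two given points are uniformly tracked by Cayley geodesic rays from $1$. These pass through elements $q,q'$ whose distances from $p$ are bounded in terms of $a$. Their tails are $a'$-rays at $q$ and $q'$, for a uniform $a'$.

Enlarge $a'$ so that any ascending edge from $v$ to $v'$, followed by an $a_0$-ray at $v'$, is an $a'$-ray at $v$, and so that $a'\ge a_0$. Apply Lemma 3.3, with $a'$, at every vertex of a geodesic from $q$ to $q'$. Consecutive connected sets intersect, and their union is as required. ∎

It remains to prove Lemma 3.3. An *affine coset* is a coset of $W_{T\cup T^\perp}$, where $T$ is irreducible affine of rank 3. As $W$ contains no $\mathbb Z^3$, the set $T^\perp$ is spherical, so $T\cup T^\perp$ is isolated. If $S=T\cup T^\perp$, then $X$ is at bounded distance from a flat plane and Proposition 3.1 is obvious. We exclude this case.

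Call $p$ *deep* if it lies in an affine coset $P$ with $d(p,\pi_P(1))>R_0$. The constant $R_0\ge3N+2$ is fixed in the next proof.

**Proof of Lemma 3.3 for deep $p$:** Let $g=\pi_P(1)$. Let $E\subset X$ be a flat plane at bounded Hausdorff distance from $P$. For $y\in P$, let $\bar y$ be the nearest point of $E$.

Let $y\in P$ satisfy $d(y,g)\ge3N+2$, and let $Y$ be a component of the full subcomplex on $S\setminus(T\cup T^\perp)$. Put
$$Z(y,Y)=\bigcup_{s\in Y}y\,\Lambda(\operatorname{Cone}(s)).$$
This set is connected by Lemma 3.2, because the cones of adjacent generators contain a common cone. Each half-space $y\operatorname{Cone}(s)$ is disjoint from $P$, so it projects within $N$ of $y$. By Lemma 1.4(2), all segments from $o$ to this half-space pass near $y$. Taking $y=p$, we see that any ascending ray beginning with $p,ps$ is an $a_0$-ray.

For $t\in T$, the spherical set $(T\cup T^\perp)\setminus\{t\}$ does not separate $L$. So $t$ is adjacent to some $s\in Y$. Both $\operatorname{Cone}(s)$ and $t\operatorname{Cone}(s)$ contain the cone of the longest element of $W_{\{s,t\}}$. Hence $Z(y,Y)$ meets $Z(yt,Y)$.

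Fix $a$, and recall that segments from $o$ to $P$ pass near $g$. Let $J\subset\partial E$ consist of the endpoints of those rays from $\bar g$ which pass within $b'$ of $\bar p$, where $b'$ is large in terms of $a$. Then $J$ is connected, lies in a shadow of $p$ of controlled size, and contains the limit set of each $a$-ray that stays in $P$.

Any other $a$-ray leaves $P$ along an edge $y,ys$ with $d(y,g)>R_0$, and its limit set lies in some $Z(y,Y)$. Prolong $[\bar g,\bar y]$ to a ray in $E$, and follow the prolongation by an edge path in $yW_T$ starting at $y$. If $R_0$ is large enough, independently of $a$, every vertex $v$ of this path satisfies $d(v,g)\ge3N+2$.

The union of the sets $Z(v,Y)$ is connected and accumulates at a point of $J$. It lies in a shadow of $p$ of controlled size, since each $[o,v]$ passes near $y$, hence near $p$. Together with $J$, these unions form the required set. ∎

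From now on *$p$ is not deep*. We write $n=|p|$ and $\theta=\theta_p$.

We need the Grid Lemma of Caprace and Przytycki [CMa, Lemma 2.8]. It provides a constant $N'$ such that, for any two crossing chains of nested half-spaces with more than $2N'+1$ members each, one of the following holds.

- The reflections of the two chains have the same parabolic closure, which is irreducible affine and contains a Euclidean triangle group.
- After $N'$ walls are deleted from each end of each chain, the two parabolic closures generate their direct product.

Families of pairwise crossing walls have bounded size [NR]. So, by Ramsey's theorem, every large subset of an element $w$ contains a long chain. Consider three long, pairwise crossing chains. Unless the first alternative holds for all three pairs, $W$ contains $\mathbb Z^3$. Hence there is $k\ge2$ with the following property.

*Call three sets of walls a* triple *if they cross pairwise, and each has at least $k$ members and is contained in some element of $W$. For every triple, some affine coset is cut by at least $2N+2$ walls from each of the three sets.*

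A pair $(u,v)$ *carries* a triple if one of its sets lies in $u\setminus v$ and another in $v\setminus u$.

**3.4 Lemma.** *Let $D=\max(\lambda(2N+3),2R_0)$. If $u,w\ge p$ and $d(u_n,w_n)>D$, then no pair $(u_i,w_j)$ with $i\ge n$ carries a triple.*

**Proof:** Otherwise some affine coset $P$ is cut by at least $2N+2$ walls of $u_i\setminus w_j$, and by as many of $w_j\setminus u_i$. Put $g=\pi(1)$ and $m=|g|+N+1$. By Lemma 1.4(2), the elements $u_m$ and $w_m$ lie in $P$ at distance $N+1$ from $g$.

If $n\le m$, then (1) gives $d(u_n,w_n)\le D$. If $m<n\le|g|+R_0$, then $u_n$ and $w_n$ are within $R_0$ of $g$, with the same conclusion. So $n>|g|+R_0$. As $p$ is not deep, $p\notin P$.

A geodesic from $1$ through $p$ to $u$ also meets $P$ at length $m<n$. So $\pi p\le p$. Any wall of $p\setminus\pi p$ separates $P$ from $p,u,w$. Hence the projections of these three elements are pairwise within $N$.

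If $u_i\notin P$, the same argument gives $d(\pi u_i,\pi u)\le N$. If $u_i\in P$, then $u_i\le\pi u$ and $|\pi u|\le|\pi p|+N\le i+N$, which gives the same bound. So at most $2N$ walls of $w\setminus u_i$ cut $P$, a contradiction. ∎

For three elements $x^1,x^2,x^3$ and $\{h,i,j\}=\{1,2,3\}$, put
$$E_h=x^h\setminus(x^i\cup x^j),\qquad F_h=(x^i\cap x^j)\setminus x^h .$$
Then $E_h\cup F_h$ is the set of walls separating $x^h$ from both other elements. The sets $F_h$ always cross pairwise. The sets $E_h$ do so when the three elements have a common upper bound. If the three lengths are equal, $|E_h|-|F_h|$ is independent of $h$. This proves:

$(**)$ *Suppose three elements have equal length and a common upper bound, and some pair of them carries no triple. Then one of them is separated from the other two by fewer than $2k$ walls.*

We now fix constants. Heights of walls, and the meaning of "a wall separates $z$ from a wall", are explained in the appendix.

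First, there is $c$ such that *if $|z'\setminus x|\le k$, then some $z\le x$ has $d(z,z')\le c$.* To see this, choose a wall in $z'\setminus x$ whose half-space away from $z'$ is maximal. No wall separates $z'$ from it, so its reflection moves $z'$ a bounded distance. This reflection brings $z'$ closer to both $1$ and $x$, so it decreases $|z'\setminus x|=\frac12(|z'|+d(z',x)-|x|)$. Repeat at most $k$ times.

Let $K$ bound the $z$-height of all walls separated from $z$ by at most $2k+c$ walls. Call a wall *$z$-low* if its $z$-height is at most $K$. Let $R=R(K)$ be given by Lemma A.2. We may assume $n\ge R$, since for $p$ of bounded length Lemma 3.3 follows from connectedness of $\partial X=\Lambda(\operatorname{Cone}(1))$.

Let $m_0$ be the largest label of $L^\bullet$. Take any $\theta_0\ge D+5k+\lambda$, and put
$$\theta_1=\theta_0+\lambda m_0,\qquad \mu=R+c+4k+2,\qquad\Theta=\theta_1+\lambda(\mu+D+1).$$
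By (1), $\theta$ changes by at most $\lambda$ along an edge.

For $x\ge p$, call $w$ *dangerous for $x$* if $\theta(w)\ge\Theta$ and some ascending path from $x$ to $w$ has $\theta>\theta_0$ at all its vertices.

**3.5 Lemma.** *If $x\ge p$ and $\theta(x)\le\theta_1$, there is $z\le x$ with $d(z,x)\ge R$ and with the following property. For every $w$ dangerous for $x$, the path $(w_i)$ crosses at least $k$ walls not in $x$, and the first $k$ of them are $z$-low.*

**Proof:** If nothing is dangerous for $x$, take $z=1$. Otherwise $\theta(x)>\theta_0$. For dangerous $w$ we have $d(x_n,w_n)\ge2(\Theta-\theta_1)>D$, and (1) gives
$$|x_t\setminus w_t|=|w_t\setminus x_t|\ge\mu\qquad(n\le t\le|x|).\tag{2}$$
So there is a least $j=j(w)\le|x|$ with $|w_j\setminus x|=k$. The sets
$$A_w=x\setminus w_j,\qquad B_w=w_j\setminus x$$
cross. By Lemma 3.4, none of the pairs $(p,x_n)$, $(p,w_n)$, or $(x_t,w_i)$ with $t\ge n$, carries a triple.

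*Step 1: fewer than $2k$ walls separate $x_n$ from both $p$ and $w_n$.* Let $v$ run along the ascending path from $x$ to $w$. Let $f(v)$ be the number of walls separating $p$ from both $x_n$ and $v_n$. The corresponding numbers for $x_n$ and for $v_n$ are $2\theta(x)-f(v)$ and $2\theta(v)-f(v)$.

By $(**)$, either $f(v)<2k$ or $f(v)>2\theta_0-2k$. Now $f(x)=2\theta(x)$, and $f$ changes by at most $2\lambda$ at each step. So the second inequality holds throughout. At $v=w$ we also have $2\theta(w)-f(w)\ge2\Theta-2\theta_1\ge2k$. Hence the element given by $(**)$ is $x_n$.

*Step 2: if $w,w'$ are dangerous, then $e=|x_n\setminus(w_n\cup w'_n)|>\mu-3k$.* By Step 1, the set $(w_n\cap w'_n)\setminus p$ contains more than $\theta_0-4k\ge k$ walls of $x_n\setminus p$. By Step 1 and (2), each of the sets $(p\cap w'_n)\setminus w_n$ and $(p\cap w_n)\setminus w'_n$ has more than $\mu-e-2k$ members. If $e\le\mu-3k$, these three sets form a triple carried by $(p,w_n)$.

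*Step 3: $|A_w\cap A_{w'}|>\mu-3k$.* Assume $j=j(w)\le j'=j(w')$. If $j'\le n$, Step 2 suffices. Otherwise put $i=\max(j,n)$. For $n\le t\le j'$, form the sets $E_h,F_h$ for
$$x^1=x_t,\qquad x^2=w_{\min(t,i)},\qquad x^3=w'_t .$$
By (2), both $x^1\setminus x^2$ and $x^1\setminus x^3$ have at least $\mu$ members.

Suppose that $k\le|E_1|\le\mu-k$ for some $t$. Then $|F_2|,|F_3|\ge k$. Since $(x^1,x^3)$ carries no triple, $|F_1|<k$. By (2), $|E_3|>\mu-k$. As $|x^3\setminus x|\le k$, we get $|E_3\cap x|\ge k$. There are two cases.

- If $t\le i$, then also $|E_2|>\mu-k$. The sets $E_1$, $E_2$, $E_3\cap x$ all lie in $w$, so they form a triple.
- If $t>i$, then $E_1$ and $E_3\cap x$ lie in $A_w$, so they form a triple with $B_w$.

In both cases the triple is carried by $(x^1,x^3)$, which is impossible.

So $|E_1|$ avoids the interval $[k,\mu-k]$. It exceeds $k$ at $t=n$ by Step 2, and it drops by at most 2 when $t$ increases by 1. Hence it exceeds $\mu-k$ at $t=j'$, where $E_1\subset A_w\cap A_{w'}$.

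*Step 4: the choice of $z$.* Fix one dangerous $w'$. On a geodesic from $x$ to $w'_{j(w')}$, let $z'$ be at distance $R+c$ from $x$. Then $U=x\setminus z'$ lies in $A_{w'}$, and $z'\setminus x\subset B_{w'}$. Take $z\le x$ with $d(z,z')\le c$. Then $d(z,x)\ge R$.

Let $w$ be any dangerous element, and put $j=j(w)$. The sets $U\cap w_j$, $(A_w\cap A_{w'})\setminus U$ and $B_{w'}$ cross pairwise. The last two have at least $k$ members, by Step 3 and the choice of $\mu$. Since $(x,w'_{j(w')})$ carries no triple, $|U\cap w_j|<k$. As $w_j\setminus z'\subset B_w\cup(U\cap w_j)$, we get $|w_j\setminus z|<2k+c$.

A wall separating $z$ from a wall of $B_w$ separates $z$ from both $w$ and $w_j$. Since $z\le w$, it belongs to $w_j\setminus z$. So all walls of $B_w$ are $z$-low. ∎

**Proof of Lemma 3.3 for $p$ not deep:** Say that $z$ *guards* a vertex $x\ge p$ if $z\le x$, $d(z,x)\ge R$, and for every $w$ dangerous for $x$ the first wall of $(w_i)$ outside $x$ exists and is $z$-low. Say that $z$ guards an ascending edge from $x$ to $x'$ if moreover, for the same elements $w$, the first wall outside $x'$ exists and is $z$-low. We have the following.

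(a) If $\theta(x)\le\theta_1$, then $x$ and all ascending edges at $x$ are guarded, by Lemma 3.5.

(b) A guarded vertex has $\theta<\Theta$. Otherwise it is dangerous for itself, and the required wall does not exist.

(c) The upper end $x'$ of a guarded edge is guarded. If $\theta(x)\le\theta_0$, this follows from (a). Otherwise, whatever is dangerous for $x'$ is dangerous for $x$.

Let $\mathcal G$ be the component of $p$ in the graph of guarded edges. We check that its ascending links are nonempty and connected.

Let $z$ guard $x$. Let $S_z$ be the set of $s$ such that $xs>x$ and the wall between $x$ and $xs$ is not $z$-low. For $s\in S_z$, this wall is never the first wall outside $x$ of a dangerous path. So the edge from $x$ to $xs$ is guarded by *every* guard of $x$.

By Lemma A.2, $S\setminus S_z$ is a virtual factor, and so are its subsets. Hence $S_z$ spans a nonempty connected subcomplex of $L$, and every other vertex is adjacent to it. It therefore suffices to prove the following: *if $s\in S_z$ is adjacent to $t$, and $z$ guards the ascending edge from $x$ to $xt$, then all edges of the polygon $xW_{\{s,t\}}$ are guarded.*

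If some vertex of the polygon has $\theta\le\theta_0$, this follows from (a). Otherwise, anything dangerous for one of its vertices is dangerous for $x$.

Let $H$ be the wall between $x$ and $xt$. Every other wall of the polygon has a root $x(\nu\alpha_s+\nu'\alpha_t)$ with $\nu\ge1$ and $\nu'\ge0$. As $z\le x$, the roots $z^{-1}x\alpha_s$ and $z^{-1}x\alpha_t$ are positive. So none of these other walls is $z$-low.

Now let $v$ be a vertex of the polygon, and let $w$ be dangerous for $x$. If $H\notin v$, the first wall of $(w_i)$ outside $v$ is its first wall outside $x$. If $H\in v$, it is its first wall outside $xt$. In both cases it is $z$-low. So $z$ guards all edges of the polygon.

By Lemma 3.2, $\Lambda(\mathcal G)$ is connected. By (b), it lies in a shadow of $p$ whose size depends only on $\Theta$. By (a), $\mathcal G$ contains all $\theta_0$-rays at $p$. Choosing $\theta_0\ge a$ proves the second assertion of the lemma. For the first, take the least admissible $\theta_0$ and any ascending ray from $p$ in $\mathcal G$. By (b), it is a $\Theta$-ray. ∎

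## 4. Local cut points and the proofs of Theorems 3 and 4.

**4.1 Lemma.** *Under the assumptions of Section 3, $\partial X$ is locally connected. If it has a local cut point, then it is separated by a pair of points.*

**Proof:** Let $\rho$ be the ray from $o$ to $\xi\in\partial X$. Fix $a$ so large that every point of $X$ is within $a-1$ of $W$, and adjacent elements have intersecting $a$-shadows. Take $b\ge a$ from Proposition 3.1. If $p$ is an element nearest to $\rho(t)$, then $\operatorname{Sh}(p,a)$ is a neighbourhood of $\xi$, and $\operatorname{Sh}(p,b)$ shrinks to $\xi$ as $t\to\infty$. This gives local connectedness.

Suppose $V$ is a connected open neighbourhood of $\xi$, and $V\setminus\{\xi\}=V_1\sqcup V_2$ with $V_1,V_2$ open and nonempty. Each $V_i\cup\{\xi\}$ is connected. If $\operatorname{Sh}(q,b)\subset V\setminus\{\xi\}$, then $\operatorname{Sh}(q,a)$ lies in a single $V_i$, and we give $q$ the colour $i$. Adjacent coloured elements have the same colour. For any fixed radius and all large $t$, every element within that radius of $\rho(t)$, and at distance $>b$ from $\rho$, is coloured.

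Fix $j>0$. For $\eta\ne\xi$, the ray from $o$ to $\eta$ has a unique point at distance $j$ from $\rho$. Let $\rho(\tau(\eta))$ be the projection of this point to $\rho$. The function $\tau$ is continuous, and tends to $\infty$ as $\eta\to\xi$. So it takes all large values on each $V_i$. Thus, for $j$ large and all sufficiently large $t$, each colour occurs near a point at distance $j$ from $\rho$ which projects to $\rho(t)$.

Translate $\rho(t)$ into a fixed compact set, and pass to a limit along a sequence $t\to\infty$. We obtain a geodesic line $l$, and a colouring, constant on edges, of the elements at distance $>b+1$ from $l$. Each colour occurs near points which project to $l(0)$ and are arbitrarily far from $l$. So each colour accumulates at a point other than $l(\pm\infty)$. By Lemma 1.2(1), the pair $l(\pm\infty)$ separates $\partial X$. ∎

Suppose $W$ is irreducible, infinite and not affine. It contains a rank one isometry of the Davis complex [CF]. This element also has rank one on $X$, since the condition is equivalent to the Morse property [CS]. The group $W$ has trivial centre, so it fixes no point of $\partial X$. By [Ham, Theorem 1.1] and [Ba, Section III.3], we have:

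(R) *The pairs $(h^-,h^+)$ of fixed points of rank one elements $h\in W$ are dense in $\partial X\times\partial X$. Each such $h$ acts with north-south dynamics, and $h^+$ is joined to every other boundary point by a geodesic line.*

**Proof of Theorem 4:** Suppose no virtual factor separates $L$. Then $\partial X$ is locally connected by Lemma 4.1, and if it has a local cut point, it has a separating pair. By [PS], a 1-ended CAT(0) group with such a pair is virtually a surface group or splits over a 2-ended subgroup. In the first case $L$ is a cycle [Da, Theorem 10.9.2]. In the second, $L^\bullet$ is not unseparable [MT1].

The converse uses a mechanism found by Mihalik and Ruane [MR]. Let a virtual factor $T$ separate $L$. Then $W$ is not affine, since otherwise $L$ would be a 3-cycle. By Lemma 1.3, $\Lambda=\Lambda(W_T)$ separates $\partial X$.

The infinite group $W_{(T_\infty)^\perp}$ fixes $\Lambda$ pointwise. Choose reflections $r,r'$ in it such that $g=rr'$ has infinite order. Since $r$ exchanges the endpoints $g^\pm$ of an axis of $g$, we have $g^+\notin\Lambda$.

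By (R), there are points $\eta_1,\eta_2$ separated by $\Lambda$, each joined to $g^-$ by a line. The rays from $g^{-i}o$ to $\eta_j$, for $i\ge0$, therefore meet a fixed ball. Hence $g^i\eta_j\to g^+$. But $\Lambda=g^i\Lambda$ separates $g^i\eta_1$ from $g^i\eta_2$. So $g^+$ has no connected neighbourhood missing $\Lambda$. ∎

**Proof of Theorem 3:** Suppose $\partial X$ is the Menger curve. Then $\operatorname{pcd}(L)=1$, so $W$ contains no $\mathbb Z^3$. By Lemma 1.3, $L^\bullet$ is unseparable, and so $W$ is 1-ended. The nerve is not a cycle or a 2-sphere, so by Theorem 2 it is not planar.

If $W$ were reducible, $\partial X$ would be a join of two nonempty compacta [Ho]. A locally connected join contains a disc or an open subset homeomorphic to an interval, and the Menger curve contains neither. So $W$ is irreducible. By Theorem 4, no virtual factor separates $L$.

Conversely, assume the four conditions. Then $W$ is 1-ended and $\operatorname{vcd}(W)=2$. Suppose $S=S_1\sqcup S_2$, with $S_1,S_2$ commuting and nonspherical. Then $S_1\cup\sigma$ is a virtual factor for every spherical $\sigma\subset S_2$. So $W_{S_2}$ is 1-ended, and $\operatorname{vcd}(W)\ge\operatorname{vcd}(\mathbb Z\times W_{S_2})\ge3$, a contradiction. Thus $W$ is irreducible. It is not affine, as $L$ is not a 3-cycle.

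By Theorem 4, $\partial X$ is a 1-dimensional, locally connected continuum without local cut points. If it were planar, it would be the Sierpiński curve [Wh], contrary to Lemma 2.1. By Claytor's theorem [Cl], a nonplanar locally connected continuum without cut points contains a copy $\Gamma$ of $K_5$ or $K_{3,3}$. Here $\Gamma\ne\partial X$, since $\Gamma$ has local cut points.

We finish as in [KK]. Given a nonempty open set $V$, use (R) to choose $h$ with $h^-\notin\Gamma$ and $h^+\in V$. A power of $h$ carries $\Gamma$ into $V$. So no nonempty open subset of $\partial X$ is planar. By Anderson's theorem [An], these properties characterize the Menger curve. ∎

**4.2 Remark.** The absence of $\mathbb Z^3$ is automatic in Theorems 2 and 3. We do not know how to characterize local connectedness of $\partial X$ without it, since the argument of Section 3 depends on the absence of triples.

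## Appendix.

We use the geometric representation of $W$, with simple roots $\alpha_s$ and bilinear form $B$. Two distinct walls cross if and only if their roots satisfy $|B(\beta,\gamma)|<1$. Finite subgroups of $W$ have bounded order, so the nonzero values of $|B|$ on pairs of roots are bounded below by some $\varepsilon>0$.

Let $\operatorname{ht}$ denote the sum of the coefficients of a vector. The height of a nonsimple positive root can be lowered by at least $2\varepsilon$ by a simple reflection. So there are only finitely many positive roots of bounded height. The *$z$-height* of the wall with root $\beta$ is $|\operatorname{ht}(z^{-1}\beta)|$.

A wall $H$ *separates $z$ from* a wall $H'\neq H$ if the half-space of $H$ away from $z$ contains the half-space of $H'$ away from $z$. We use two known facts.

- For every $m$, only finitely many walls are separated from $1$ by at most $m$ walls. This is due to Brink and Howlett for $m=0$; see [Fu] for the general case.
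- If $T=T_\infty$, the centralizer of $W_T$ is $W_{T^\perp}$. This is due to Deodhar; see [CMa, Lemma 2.1].

**A.1 Lemma.** *If $C$ is isolated, a wall not cutting $W_C$ crosses a uniformly bounded number of walls cutting $W_C$.*

**Proof:** Let $\beta$ be the positive root of the wall. Its $W_C$-orbit consists of positive roots, and we may assume that $\beta$ has least height in this orbit. Then $B(\beta,\alpha_s)\le0$ for all $s\in C$.

Let $J\subset C$ be the set where equality holds. If $J$ had a nonspherical component $T$, the reflection in $\beta$ would lie in $W_{T^\perp}\subset W_C$. So $J$ is spherical.

Let $\gamma=\sum_{s\in C}c_s\alpha_s$ be a positive root with $|B(\beta,\gamma)|<1$. Then $c_s<1/\varepsilon$ for $s\notin J$. Since $B(\gamma,\gamma)=1$, and $B$ is positive definite on the span of the roots $\alpha_s$ with $s\in J$, the remaining coefficients are also bounded. These bounds do not depend on $\beta$. ∎

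**A.2 Lemma.** *Let $W$ be infinite. For every $K$ there is $R$ with the following property. Let $z\le x$ and $d(z,x)\ge R$. Let $T$ consist of those $s\in S$ for which either $xs<x$, or the wall between $x$ and $xs$ has $z$-height at most $K$. Then $T$ is a virtual factor.*

**Proof:** Enlarging $K$, we may assume that it bounds the $z$-height of the walls separated from $z$ by no wall. Put $g=z^{-1}x$. We claim that
$$\operatorname{ht}(g\alpha_s)\le K\qquad\text{for all }s\in T.\tag{3}$$
Only the case $xs<x$ needs an argument. Let $H$ be the wall between $xs$ and $x$. If $H\notin z$, the root $g\alpha_s$ is negative. If $H\in z$, a wall separating $z$ from $H$ would separate $z$ from both $1$ and $xs$. It would then lie in $z\setminus xs=\{H\}$. So there is no such wall, and (3) follows.

It remains to show that, for a set $T$ which is not a virtual factor, only finitely many $g$ satisfy (3).

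Let $T'$ be a component of $T_\infty$. By the Perron–Frobenius theorem there is $\delta=\sum_{s\in T'}c_s\alpha_s$, with all $c_s>0$, such that $B(\delta,\alpha_t)\le0$ for every $t\in S$. By induction on $|g|$, the vector $g\delta-\delta$ has nonnegative coefficients. So
$$\sum_{s\in T'} c_s\operatorname{ht}(g\alpha_s)>0 .$$
Together with (3), this bounds each $|\operatorname{ht}(g\alpha_s)|$.

Hence there are finitely many possibilities for the tuple $(g\alpha_s)_{s\in T_\infty}$. This tuple determines $g$ up to the centralizer $W_{(T_\infty)^\perp}$, which is finite. ∎
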